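\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Adv}{Adv}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathrm{in}}
\newcommand{\outd}{\mathrm{out}}

\title{Sharp thresholds for community detection by Ollivier Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Ricci flow of Ollivier--Lin--Lu--Yau curvature finds the communities of a stochastic block model with $n$ vertices and mean degree $n^{\beta}$. If $\beta>1/4$ and $\beta\ne1/3,1/2$, then at every positive time each edge between communities is longer than each edge inside a community. If $4/17<\beta<1/4$ this never happens, but one cut by length classifies almost all edges correctly, although a cut by the curvature of the input graph does no better than chance. If $\beta<4/17$, no cut by length at any time does better than chance. The results are uniform in time and allow any locally Lipschitz dependence of the random walk on the edge lengths.
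\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} contracts the positively curved parts of a manifold and expands the negatively curved parts. Ollivier \cite{Oll} defined a Ricci curvature for Markov chains by optimal transport and proposed the corresponding flow. Ni, Lin, Luo and Gao \cite{NLLG} turned it into a method for community detection: run the flow on a network, then cut the long edges. They tested the method on real networks and on the stochastic block model, and proved that it works on one symmetric family of graphs built from cliques.

In order to put this method on a mathematical basis, Bai, Lin, Lu, Wang and Yau \cite{BLLWY} introduced a normalized continuous flow for the Lin--Lu--Yau curvature \cite{LLY} and proved existence and uniqueness of solutions. Later work treats convergence, in discrete time with a fixed random walk \cite{LM} and on trees \cite{BHLL,BLL}. These results leave open the questions from which the subject started:
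\begin{enumerate}
\item For which random networks does the flow find the communities?
\item Does the answer persist as time tends to infinity?
\item Can the flow find communities that are missed by the curvature itself?
\end{enumerate}
We answer them for the symmetric stochastic block model of polynomial degree. The flow we study is
\begin{equation}\label{eq:flow}
\frac{dw_e}{dt}=-\kappa_ew_e+\frac{w_e}{|E|}\sum_{f\in E}\kappa_fw_f,\qquad w_e(0)=1 .
\end{equation}
Here $w_e$ is the length of the edge $e$, and the curvature $\kappa_e$ is computed from the current path metric and from the walk that chooses an edge with probability proportional to $\gamma(w_e)$. The mean edge length stays equal to $1$. For $\gamma(x)=x^a$ this is the flow of \cite{BLLWY}, multiplied by $|E|$. The choice $\gamma(x)=e^{-x^a}$ of \cite{NLLG} is also allowed.

Let the graph have $n$ vertices and mean degree $d=n^{\beta+o(1)}$. Our main result, Theorem \ref{thm:main}, gives three phases.
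\begin{center}
\begin{tabular}{l|l|l}
&cut by curvature at $t=0$&cut by length at time $t>0$\\ \hline
$\beta>1/4$, $\beta\neq 1/3,1/2$&all edges correct&all edges correct\\
$4/17<\beta<1/4$&no better than chance&almost all edges correct\\
$\beta<4/17$&no better than chance&no better than chance
\end{tabular}
\end{center}
The middle phase is created by the evolution. An edge on a $5$-cycle shrinks by about $1/d$. A $6$-cycle has no effect on the curvature of an unweighted graph, but it becomes a shortcut once one of its edges has shrunk. An edge has about $d^9/n^2$ such shortcuts, each worth about $d^{-2}$, and it has more of them when its ends lie in the same community. The resulting signal $d^7/n^2$ competes with a noise of size $d^{-3/2}$ caused by the degrees. The two are equal at $d=n^{4/17}$.

The curvature of Erd\H os--R\'enyi graphs was computed in \cite{LLY,BM}, and we take from there the idea of matching two neighborhoods along short paths. The closest earlier work is that of Kotharkar \cite{Kot}. He proves concentration of the curvature in the two-block model and, for $d^3/n^2\gg\log n$, follows a bounded number of steps of a reweighting scheme in which the distance is frozen. A different curvature, defined by diffusion, is applied to block models in \cite{GA}. To our knowledge there was no recovery guarantee in the block model for a flow with evolving metric. For comparison, other algorithms recover the communities already at degree of order $\log n$; see \cite{Abbe}.

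The main difficulty is uniformity in time when $\beta>1/4$. Optimal transport selects the shortest available edges, so a small set of short edges could conceivably keep itself short forever. We show that in a random graph every set of edges either is useless for transport after a bounded number of rounds, or can be reached from every edge. This replaces the mixing of a linear Markov chain. It is combined with a maximum principle of the kind used in \cite{LM}.

Section \ref{sec:not} collects curvature formulas and facts on random graphs. Section \ref{sec:dense} states the main theorem and solves the flow asymptotically for $\beta>1/4$. Section \ref{sec:sparse} does so for $\beta<1/4$, where we also prove convergence to constant curvature. Section \ref{sec:thr} deduces the thresholds.

\section{Notations and lemmas}\label{sec:not}

Let $G=(V,E)$ be a finite connected graph, with neighborhoods $N(x)$, degrees $d_x$ and adjacency matrix $\bA$. A metric is a function $w:E\to(0,\infty)$, and $\dist$ is its path distance. Paths have no repeated vertices. We write $N_j(x,y)$ for the number of paths with $j$ edges from $x$ to $y$. For $e=xy$ and $j\ge2$, the number $N_j(e)=N_j(x,y)$ counts the $(j+1)$-cycles through $e$. We put $\osc u=\max u-\min u$.

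\begin{definition}[\cite{Oll,LLY,BLLWY}]
Fix a locally Lipschitz function $\gamma:(0,\infty)\to(0,\infty)$. Let $\mu_x(a)=\gamma(w_{xa})/\sum_{z\in N(x)}\gamma(w_{xz})$ for $a\in N(x)$, and let $\mu_x^\alpha=\alpha\one_x+(1-\alpha)\mu_x$. With $W_1$ the transportation distance for $\dist$, the curvature of $e=xy$ is
\[
\kappa_e=\lim_{\alpha\to1}\frac1{1-\alpha}\Big(1-\frac{W_1(\mu_x^\alpha,\mu_y^\alpha)}{\dist(x,y)}\Big).
\]
\end{definition}

All metrics below satisfy $|w_e-1|<1/10$. Then a shortest path between vertices that are at most three steps apart has the least possible number of edges. In particular $\dist(x,y)=w_{xy}$ on edges, and the deletions and contractions of \cite{BLLWY} are not needed. Put $F_e=-\kappa_ew_e$ and let $\bar F$ be the mean of $F$ over $E$, so that \eqref{eq:flow} reads $w'=F-\bar Fw$.

\begin{theorem}[\cite{BHLY}; see also \cite{MW} and {\cite[Theorem 2]{BLLWY}}]\label{thm:lp}
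For $e=xy$,
\[
F_e=\min_\pi\sum_{a,b}\pi(a,b)\big(\dist(a,b)-w_e\big),
\]
where $\pi\ge0$ is defined on $(N(x)\cup\{x\})\times(N(y)\cup\{y\})$, each row $a\ne x$ has sum $\mu_x(a)$, and each column $b\ne y$ has sum $\mu_y(b)$.
\end{theorem}

Given $e=xy$, write $X=N(x)\setminus\{y\}$ and $Y=N(y)\setminus\{x\}$. For $a\in X\cup\{x\}$ and $b\in Y\cup\{y\}$ define the \emph{saving}
\[
s(a,b)=w_{ax}+w_e+w_{yb}-\dist(a,b)\ge0,\qquad\text{where }w_{xx}=w_{yy}=0 .
\]

\begin{lemma}\label{lem:save}
Let $\Gamma_e$ be the maximum of $\sum\pi(a,b)s(a,b)$ over $\pi\ge0$ with row sums at most $\mu_x(a)$ for $a\in X$ and column sums at most $\mu_y(b)$ for $b\in Y$. Then
\[
F_e=\sum_{a\in N(x)}\mu_x(a)w_{xa}+\sum_{b\in N(y)}\mu_y(b)w_{yb}-2\big(\mu_x(y)+\mu_y(x)\big)w_e-\Gamma_e .
\]
\end{lemma}

\begin{proof}
Extend $s$ to the row $a=y$ and the column $b=x$ by writing $-w_e$ in place of $w_{ax}$ or $w_{yb}$, respectively. The new entries vanish, except that $s(y,x)=-2w_e$. By the marginal conditions, the cost in Theorem \ref{thm:lp} equals the first three terms above minus $\sum\pi s$. Deleting the row $y$ and the column $x$ from $\pi$ does not decrease $\sum\pi s$. Conversely, any $\pi$ as in the lemma can be completed by adding mass to entries $(a,y)$ and $(x,b)$, where $s\ge0$.
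\end{proof}

If two metrics differ by at most $\epsilon$, then $s$ changes by $O(\epsilon)$, and a feasible $\pi$ for one becomes feasible for the other after multiplication by $1-O(\epsilon)$. Hence $F$ is Lipschitz in the maximum norm, with a constant depending only on $\gamma$. So, as in \cite{BLLWY}, the flow has a unique solution for as long as $|w_e-1|<1/10$.

Let $1\le\ell\le3$. Call $a\in X$ \emph{$\ell$-special} if some path from $x$ to $y$ with at most $\ell$ edges begins with $xa$. Call $b\in Y$ $\ell$-special if some such path ends with $by$.

\begin{lemma}\label{lem:special}
Suppose $a\in X$ and $b\in Y$ are not $\ell$-special. A path with at most $\ell-1$ edges from $a$ to $y$ must be $a,x,y$, and one from $x$ to $b$ must be $x,y,b$. A path with at most $\ell$ edges from $a$ to $b$ either is $a,x,y,b$, or avoids $x,y$ and has at least $\ell-1$ edges.
\end{lemma}

\begin{proof}
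A path of the first kind that avoids $x$ would make $a$ special, and similarly for $b$. Apply this to the initial or final segment of a path from $a$ to $b$ that meets $y$ or $x$. Finally, a path from $a$ to $b$ with at most $\ell-2$ edges that avoids $x,y$ would make $a$ special.
\end{proof}

\begin{definition}[Stochastic block model]
Fix $k\ge2$, $\theta\in(0,1)$ and $\beta\in(0,1)$. Let $d=n^{\beta+o(1)}$ and $p=d/n$. The $n$ vertices are divided into communities $V_1,\dots,V_k$ of equal size, and $\sigma(x)$ is the community of $x$. Each pair $xy$ is an edge independently with probability $pK_\theta(x,y)$, where
\[
K_\theta(x,y)=1-\theta+k\theta\,\one_{\sigma(x)=\sigma(y)} .
\]
An edge is \emph{crossing} if its ends lie in different communities and \emph{internal} otherwise. We write $\chi$ for the indicator of the crossing edges.
\end{definition}

From now on $G$ is this random graph and $n$ is large. The letters $c,C$ denote positive constants and $L$ denotes a quantity $(\log n)^C$. They depend only on $k,\theta,\beta,\gamma$ and may change from one occurrence to the next. An event holds \emph{with high probability} (whp) if its probability tends to $1$. It holds \emph{with overwhelming probability} (wop) if it fails with probability smaller than every power of $1/n$.

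We use the Chernoff bounds: a sum $Z$ of independent variables with values in $[0,m]$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge2\E Z+mh)\le e^{-h},\qquad \Pr(Z\le \E Z/2)\le e^{-\E Z/(8m)} .
\end{equation}
We also use the Kim--Vu inequality \cite{KV}. Let $Z$ be a multilinear polynomial of bounded degree, with nonnegative coefficients, in at most $n^2$ independent $0/1$ variables. Suppose that all its partial derivatives of positive order have mean at most $M'$. Then wop
\[
|Z-\E Z|\le L\sqrt{M'\max(\E Z,M')} .
\]

Let $H$ be a fixed graph with a set $W_0$ of roots spanning no edge. For $W_0\subset W\subset V(H)$ put $M(W)=n^{|V(H)\setminus W|}p^{\,m}$, where $m$ is the number of edges of $H$ not inside $W$. Let $M'$ be the maximum of $M(W)$ over the sets $W$ that span an edge. To compute $M(W)$ we build $H$ from $H[W]$ by attaching \emph{ears}, that is, paths with old ends, new edges and new inner vertices. An ear with $j$ edges contributes the factor $d^j/n$.

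\begin{lemma}\label{lem:count}
Place the roots of $H$ at given vertices. Let $Z$ count the copies of $H$ in $G$, possibly with the communities of the other vertices prescribed. Then $\E Z$ has order $M(W_0)$, and wop $Z=\E Z+O\big(L\sqrt{M'\max(M(W_0),M')}\big)$.
\end{lemma}

\begin{proof}
Differentiating $Z$ fixes the images of some edges of $H$. If $W$ consists of their ends and the roots, the expected number of completions is $O(M(W))$. Apply the Kim--Vu inequality.
\end{proof}

\begin{lemma}\label{lem:basic}
Whp the following hold for all $x\ne y$, all $i$, and all $j\ge2$ up to any fixed bound.
\begin{enumerate}[(i)]
\item $|N(x)\cap V_i|=d\big(\frac{1-\theta}k+\theta\one_{\sigma(x)=i}\big)+O(L\sqrt d)$, and so $d_x=d+O(L\sqrt d)$.
\item $N_j(x,y)\le L(1+d^j/n)$. If $j\beta>1$, then $N_j(x,y)=(1+O(n^{-c}))\frac{d^j}nK_{\theta^j}(x,y)$.
\item For all $f,\tilde f:V\to[0,\infty)$,
\[
\langle f,\bA\tilde f\rangle\le Cp\|f\|_1\|\tilde f\|_1+L\big(\|f\|_1\|\tilde f\|_\infty+\|f\|_\infty\|\tilde f\|_1\big).
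\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Kim--Vu inequality in degree one. For (ii), use Lemma \ref{lem:count}, in which $M'\le\max(1,d^{j-1}/n)$, and the identity $\frac1n\sum_zK_\theta(x,z)K_{\theta'}(z,y)=K_{\theta\theta'}(x,y)$. For indicators of nonempty sets $A,B$, part (iii) follows from \eqref{eq:chernoff} with $h=3(|A|+|B|)\log n$ and a union bound. Integrating over level sets gives the general case.
\end{proof}

We always assume these properties. By (ii), $G$ is connected.

\section{Continuous Ricci flow on the block model}\label{sec:dense}

The detection process runs \eqref{eq:flow} up to a time $t$ and deletes the edges longer than a level $\lambda$. We say that a metric \emph{separates} the communities if every crossing edge is longer than every internal edge. A suitable cut then leaves exactly the graphs $G[V_i]$, which are connected whp. To measure partial success, define for $u:E\to\mathbb R$
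\[
\Adv(u)=\sup_\lambda\left|\frac{\#\{e\text{ crossing}:u_e>\lambda\}}{\#\{e\text{ crossing}\}}-\frac{\#\{e\text{ internal}:u_e>\lambda\}}{\#\{e\text{ internal}\}}\right| .
\]
Thus $\Adv(u)=o(1)$ means that every cut by $u$ removes asymptotically the same proportion of both kinds of edges.

\begin{theorem}\label{thm:main}
Let $\beta\notin\{1/4,1/3,1/2\}$. Whp the flow \eqref{eq:flow} exists for all time, and the following hold, with $o(1)$ terms independent of $t$.
\begin{enumerate}[(a)]
\item If $\beta>1/4$, then $w(t)$ separates the communities for every $t>0$.
\item If $4/17<\beta<1/4$, then $w(t)$ separates them for no $t$. However, given a constant $t_0>0$, for every $t\ge t_0$ some cut by $w(t)$ removes a proportion $1-o(1)$ of the crossing edges and a proportion $o(1)$ of the internal edges.
\item If $\beta<4/17$, then $\sup_{t\ge0}\Adv(w(t))=o(1)$.
\item If $\beta<1/4$, then the curvature of the unweighted graph satisfies $\Adv(\kappa)=o(1)$.
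\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:thr}. In the rest of this section $\beta>1/4$ and $\beta\ne1/3,1/2$. Define $\ell\in\{1,2,3\}$ and $\delta$ by
\[
\ell\beta<1<(\ell+1)\beta,\qquad \delta=d^\ell/n .
\]
Then $\delta\le n^{-c}$ and $d\delta\ge n^c$.

\begin{theorem}\label{thm:dense}
Whp the flow exists for all time, and there is a function $w_*(t)$ such that for all $t\ge0$ and all $e\in E$
\[
w_e(t)=w_*(t)+g(t)\chi_e+O\big(n^{-c}\delta\min(1,t)\big),\qquad
g(t)=\delta\,\frac{k\theta^{\ell+1}}{\ell-\theta}\big(1-e^{-(\ell-\theta)t}\big).
\]
\end{theorem}

We first linearize the curvature as far as possible, and then prove a contraction property of what remains.

\subsection{Transport along paths with $\ell$ edges}
Fix $\tau=n^{-\epsilon}$, with $\epsilon>0$ so small that $d\delta\tau^4\ge n^c$ and that $L\delta$, $L/(d\delta)$, $L/\sqrt d$ and the relative error in Lemma \ref{lem:basic}(ii) for $j=\ell+1$ are all $o(\tau)$.

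\begin{definition}
A \emph{route} for the oriented edge $e=(x,y)$ is a path with $\ell$ edges from $X$ to $Y$ that avoids $x$ and $y$. If $\ell=3$, the paths $a,x,y,b$ with $a\in X$, $b\in Y$ are also routes. A \emph{plan} for $e$ is a probability distribution on routes under which each vertex is the start with probability at most $(1+\tau)/d$, and the end with probability at most $(1+\tau)/d$. For $u:E\to\mathbb R$ and a route $P$, put $u(P)=\sum_{f\in P}u_f$. Let $T_e(u)$ be the minimum of $\E u(P)$ over all plans.
\end{definition}

The operator $T_e$ does not depend on the orientation of $e$. It is monotone, and $T_e(u+\lambda)=T_e(u)+\ell\lambda$ for constants $\lambda$. Put $X^*=X\setminus Y$ and $Y^*=Y\setminus X$. Note that $|X\cap Y|\le L(1+d\delta)=o(\tau d)$.

\begin{lemma}\label{lem:hall}
Whp every edge $e$ has a bipartite graph $H_e$ between $X^*$ and $Y^*$ with the following properties.
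\begin{enumerate}[(i)]
\item If $ab\in H_e$, some route from $a$ to $b$ has exactly $\one_{\sigma(a)\ne\sigma(b)}$ crossing edges.
\item If $A\subset X^*$ and $B\subset Y^*$ span no edge of $H_e$, then $|A|\le\tau^2|Y^*\setminus B|$ or $|B|\le\tau^2|X^*\setminus A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expose the edges at $x$ and $y$; wop $|X^*|$ and $|Y^*|$ are $(1+o(1))d$. From each $b\in Y^*$ in turn, grow a tree of depth $\ell-1$ inside the community of $b$. Give each vertex of smaller depth $\lfloor d/(2k)\rfloor$ children, chosen among its unused neighbors outside $N(x)\cup N(y)$. Only $O(d^\ell)=o(n)$ vertices are used, so this succeeds wop by \eqref{eq:chernoff}. Join $a\in X^*$ to $b$ in $H_e$ if $a$ is adjacent to a vertex of depth $\ell-1$ in the tree of $b$. Then (i) holds. The pairs involved have not been exposed, so the edges of $H_e$ appear independently, each with probability at least $c\delta$.

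Suppose $A,B$ violate (ii), with $1\le m=|A|\le|B|$, say. Then $|B|\ge\tau^2(|X^*|-|B|)$, so $|B|\ge c\tau^2d$. Since $|Y^*\setminus B|<m/\tau^2$, there are at most $n^{Cm/\tau^2}$ such pairs. Each spans no edge with probability at most $\exp(-c\,m\,d\delta\tau^2)$. As $d\delta\tau^4\ge n^c$, property (ii) holds wop.
\end{proof}

\begin{lemma}\label{lem:plans}
For a plan, let $\nu=\E\chi(P)$. Whp the following hold for every edge $e$.
\begin{enumerate}[(i)]
\item Every plan has $\nu\ge\theta\chi_e-C\tau$.
\item Let $\mathcal M$ be a set, possibly empty, of at most $(1-\theta)d/(2k)$ routes inside one community, with distinct starts and distinct ends. Then some plan has $\nu\le\theta\chi_e+C\tau$ and gives each member of $\mathcal M$ probability at least $1/(2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i), under any plan the start lies in $V_j$ with probability $\frac{1-\theta}k+\theta\one_{\sigma(x)=j}+O(\tau)$. The same holds for the end, with $y$ in place of $x$. This gives (i).

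For (ii), split $X^*$ into sets $X_j\subset V_j$ of size $(1-\theta)d/k+o(\tau d)$ for $1\le j\le k$, and a set $X_0\subset V_{\sigma(x)}$ of size $\theta d+o(\tau d)$. Split $Y^*$ likewise. Arrange that $X_0$ contains no start and $Y_0$ no end of a member of $\mathcal M$. Remove these starts from $X^*$ and these ends from $Y^*$, and take a maximal matching of $H_e$ between what is left of $X_j$ and $Y_j$, for $0\le j\le k$. By Lemma \ref{lem:hall}(ii), only $o(\tau d)$ vertices stay unmatched. Together with $\mathcal M$ we obtain $d+o(\tau d)$ routes with distinct starts and distinct ends. A crossing edge occurs only for $j=0$ and $\chi_e=1$. The uniform distribution on these routes is the required plan.
\end{proof}

\begin{lemma}\label{lem:reduce}
Fix a constant $C_0$. Whp, for every metric $w=1+v$ with $\max|v|\le C_0\delta$ and every edge $e$,
\[
F_e=\ell-1-\frac{N_{\ell+1}(e)}d+T_e(v)-v_e+O(\tau\delta).
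\]
\end{lemma}

\begin{proof}
Put $m=N_{\ell+1}(e)=O(d\delta)$. All the numbers $\mu_x(a)$ and $\mu_y(b)$ equal $(1+o(\tau))/d$.

\emph{Lower bound.} Let $\pi$ be optimal in Theorem \ref{thm:lp}, with $\pi(x,y)=0$. There are at most $L$ vertices that are $\ell$-special. Discard their rows and columns, the row $y$ and the column $x$. The entries $(a,y)$ and the entries $(x,b)$ now have the same total mass up to $O(L/d)$. Discard the excess and pair these two masses arbitrarily. The cost has changed by $O(L/d)=o(\tau\delta)$.

We are left with a measure of mass $1-O(L/d)$ on \emph{trips} from non-special $a\in X$ to non-special $b\in Y$. A trip is either a shortest path from $a$ to $b$, or a pair of shortest paths from $a$ to $y$ and from $x$ to $b$. Let $j$ be its number of edges, diminished by one in the second case. Its cost is $j-1+O(\delta)$.

Let $X'$ be the set of second vertices of the $m$ paths with $\ell+1$ edges from $x$ to $y$. Then $\mu_x(X')\le m/d+o(\tau\delta)$. By Lemma \ref{lem:special}, a trip of the first kind has $j\ge\ell-\one_{X'}(a)$, and it is a route if $j=\ell$. A trip of the second kind has $j=3$ if $\ell\ge2$, and for $\ell=3$ it has the same cost as the route $a,x,y,b$, with which we identify it. For $\ell=1$ it has $j\ge1$, and $j\ge2$ unless $a\in X'$. So every trip has $j\ge\ell-\one_{X'}(a)$, and a trip with $a\notin X'$ and $j=\ell$ is a route $P$ of cost $\ell-1+v(P)-v_e$.

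Let $\Pi$ be the measure on these routes, and let $\lambda$ be the mass of the trips with $a\notin X'$ and $j>\ell$. Then
\[
F_e\ge\ell-1-\frac md+\lambda+\int\big(v(P)-v_e\big)\,d\Pi-O(\delta\lambda+\tau\delta).
\]
Both the integral and $T_e(v)-v_e$ are at most $4C_0\delta$ in absolute value. So we are done if $\lambda\ge C\delta$ with $C$ large. Otherwise $\Pi$ has mass $1-O(\delta)$ and its normalization is a plan, and we are done again.

\emph{Upper bound.} We first show that all but $L(1+d\delta^2)=o(\tau d\delta)$ of the $m$ paths share neither their first nor their last edge with another one. Let $H$ be a union of two distinct such paths $P_1,P_2$ with a common first edge, rooted at $x,y$. Given $W$, attach the missing ears of $P_1$ and then those of $P_2$. Each ear has at most $\ell$ edges and contributes at most $\delta$, with one exception: if $W$ contains no inner vertex of $P_1$, then $P_1$ contributes $d\delta$. In that case $P_2$ also has a missing ear, because it leaves $P_1$ at an inner vertex. Hence $M(W)\le\max(1,d\delta^2)$ for all $W$, and Lemma \ref{lem:count} proves the claim.

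We now build $\pi$ in three steps. First, delete $x$ and $y$ from the remaining $m-o(\tau d\delta)$ paths and send mass $(1-\tau)/d$ along each of them. The cost per unit mass is at most $\ell-2+O(\delta)$.

Second, take an optimal plan for $T_e(v)$ and multiply it by $1-3\tau$. Drop the routes that share their start or their end with a path of the first step; they have mass $O(\delta)$. Send mass along the others. Each vertex of $X$ or $Y$ now has residual mass between $\tau/(2d)$ and $2/d$, and the total residual mass has order $\tau$.

Third, the residual mass on $X\cap Y$ is $O(\tau\delta)$. Indeed, for $\ell=1$ all these vertices were used in the first step, and for $\ell\ge2$ there are at most $L$ of them. So the residual masses on $X^*$ and $Y^*$ differ by $O(\tau\delta)$. Scale down the larger one to make them equal. All vertex masses then lie in $[\tau/(4d),2/d]$. By Lemma \ref{lem:hall}(ii), if $A$ and $B$ span no edge of $H_e$, then $A$ weighs at most as much as $Y^*\setminus B$, or $B$ weighs at most as much as $X^*\setminus A$. These two statements are equivalent and are Hall's condition. So the mass can be sent along routes, at cost at most $\ell-1+O(\delta)$ per unit. What is still unassigned has mass $O(\tau\delta)$ and is put in the column $y$ and the row $x$. Adding the costs gives the upper bound.
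\end{proof}

\subsection{A dichotomy for sets of edges}
Put $q=\lceil1/\delta\rceil$, so that $q\le n^{-c}d$ and $qd^{\ell-1}$ has order $n/d$. For a set $S$ of ordered pairs, $\outd_S(z)$ and $\ind_S(z)$ count the pairs with first, respectively second, coordinate $z$. Call $S$ \emph{thin} if $\outd_S\le q$ and, in the case $\ell=1$, also $\ind_S\le q$. Let $\Psi(S)$ be the largest size of a thin subset of $S$.

Put $\eta=(1-\theta)/4$. Routes are oriented from $X$ to $Y$. For a set $S$ of oriented edges, let $S^+$ be the set of oriented edges having a plan whose first edge lies in $S$ with probability at least $\eta$.

\begin{lemma}\label{lem:shrink}
Whp every set $S$ of oriented edges with $\Psi(S)\le nq/\log n$ satisfies $\Psi(S^+)\le n^{-c}\Psi(S)$.
\end{lemma}

\begin{proof}
For sets $\tilde S,S'$ of ordered pairs, let $Q$ count the triples $(x,y,a)$ with the following property: $(x,y)\in S'$, $a\in N(x)$, and for some $(a,z)\in\tilde S$ there is a path with $\ell$ edges from $z$ to $y$ avoiding $x$ and $a$. We claim that whp, for all $\tilde S$ and all thin $S'$,
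\begin{equation}\label{eq:Q}
Q\le Cp\,\langle\ind_{S'},\bA^\ell\,\ind_{\tilde S}\rangle+Lq\big(|\tilde S|+|S'|\big).
\end{equation}
We use decoupling. For $W\subset V$, let $Q_W$ count the triples for which $x,a\notin W$ and the path can be chosen inside $W$. Given $G[W]$, this is a sum of independent variables in $[0,2q]$, indexed by the pairs $\{x,a\}$. Its conditional mean is at most $Cp\langle\ind_{S'},\bA^\ell\,\ind_{\tilde S}\rangle$. Use \eqref{eq:chernoff} with $h=(|\tilde S|+|S'|)\log^2n$ and a union bound over nonempty $\tilde S,S'$. It follows that, for each fixed $W$, wop $Q_W$ obeys \eqref{eq:Q} for all $\tilde S$ and all thin $S'$. Call such a set $W$ good. By Markov's inequality, whp all but a proportion $2^{-7}$ of the sets $W$ are good. A triple counted by $Q$ is counted by $Q_W$ for a proportion at least $2^{-\ell-3}\ge2^{-6}$ of the sets $W$. Averaging over the good sets proves \eqref{eq:Q}, with constants larger by the factor $2^7$.

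Now write $\Psi=\Psi(S)$, and let $\tilde S\subset S$ and $S'\subset S^+$ be thin subsets of largest size. Let $U=\{\outd_{\tilde S}=q\}$. Let $U'=\{\ind_{\tilde S}=q\}$ if $\ell=1$, and $U'=\emptyset$ otherwise. Then $|U|,|U'|\le\Psi/q$, and every edge of $S\setminus\tilde S$ starts in $U$ or ends in $U'$. Under a plan, each start and each end has probability at most $2/d$. Summing the definition of $S^+$ over $S'$ gives
\[
\frac{\eta d}2|S'|\le\langle\outd_{S'},\bA\one_U\rangle+\langle\ind_{S'},\bA\one_{U'}\rangle+\langle\outd_{S'},\ind_{\tilde S}\rangle+Q .
\]
The third term accounts for the routes $a,x,y,b$ and is at most $q\Psi$. By Lemma \ref{lem:basic}(iii), each of the first two terms is at most $Cd|S'|/\log n+L(|S'|+\Psi)$. Applied to $\ind_{S'}$ and $\bA^{\ell-1}\ind_{\tilde S}$, the same lemma gives
\[
\langle\ind_{S'},\bA^\ell\,\ind_{\tilde S}\rangle\le C\delta|S'|\Psi+Ld^\ell(|S'|+\Psi).
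\]
Since $p\delta\Psi\le2d/\log n$ and $pd^\ell=d\delta$, we conclude that
\[
\frac{\eta d}2|S'|\le\frac{Cd}{\log n}|S'|+L(q+d\delta)(|S'|+\Psi).
\]
As $q+d\delta\le n^{-c}d$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\mathcal S$ be a family of at most $e^h$ sets of ordered pairs, where $h\ge1$ and $\mathcal S$ does not depend on $G$. Whp the following holds for all $S\in\mathcal S$ and all $i$. If the oriented edges of $G[V_i]$ belonging to $S$ have $\Psi\ge nq/(k\log n)$, then there is a set $U$ of at most $Lh/d$ vertices such that every oriented edge of $G$ disjoint from $U$ has at least $d/L$ routes inside $V_i$ with first edge in $S$, distinct starts and distinct ends.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of paths.} Let $\tilde S\subset S$ be a thin set of oriented edges of $G[V_i]$ with $|\tilde S|\ge nq/(k\log n)$. Let $\mathcal P$ consist of the paths with $\ell$ edges inside $V_i$ whose first edge is in $\tilde S$. Then $|\mathcal P|\ge c|\tilde S|d^{\ell-1}\ge n^2/(dL)$. Put $\Delta=C_1n/d$ with $C_1$ large. Each vertex is the start of at most $\Delta$ of these paths. If $\ell=1$, the same holds for ends.

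If $\ell\ge2$, put $f=\bA^{\ell-2}\ind_{\tilde S}$. At most $\bA f(b)$ paths end at $b$. We have $p\|f\|_1=O(n/d)$ and $L\|f\|_\infty\le Ld^{\ell-1}=o(n/d)$. For $B=\{\bA f>\Delta\}$, Lemma \ref{lem:basic}(iii) therefore gives
\[
\langle\one_B,\bA f\rangle\le\tfrac12\Delta|B|+L\|f\|_1\le\tfrac12\langle\one_B,\bA f\rangle+L\|f\|_1 .
\]
Since $L\|f\|_1=o(|\mathcal P|)$, we may discard the paths ending in $B$. Note also that each vertex lies on $O(d^\ell)=o(|\mathcal P|)$ paths, and that at most $L$ paths have the same start and end.

Consequently there is $\varepsilon=1/L$ with the following property. If a vertex set $D$ meets at most half of the paths of $\mathcal P$, then $G-D$ contains a \emph{system}. By this we mean a set of at least $\varepsilon n\Delta$ ordered pairs $(a,b)$, with in- and out-degrees at most $\Delta$, each joined by a path with $\ell$ edges in $G[V_i\setminus D]$ whose first edge is in $S$.

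\emph{Step 2: sampling.} Fix $S$, $i$ and $m_0$ disjoint ordered pairs with vertex set $D$. Condition on $G-D$, and suppose it contains a system; choose one. Let $(x,y)$ be one of the $m_0$ pairs. We expose edges at $x$ as follows. Pick an unexamined vertex $a$ with at least $\varepsilon\Delta/2$ unreserved partners $b$ in the system, and examine whether $a\in N(x)$. If so, call this a success and reserve $\lceil\varepsilon\Delta/2\rceil$ of these partners for $a$.

As long as there have been at most $\varepsilon n/4$ examinations and at most $n/(4\Delta)$ successes, at most $\varepsilon n\Delta/2$ pairs of the system are unavailable, so the next $a$ exists. Each examination succeeds with probability at least $cp$. Hence we get $c\varepsilon d$ successes with probability at least $1-e^{-c\varepsilon d}$. Each success has a reserved partner in $N(y)$ with probability at least $c\varepsilon$, independently. So with probability at least $1-e^{-c_2\varepsilon^2d}$ there are $c_2\varepsilon^2d$ of the required paths from $N(x)$ to $N(y)$, avoiding $x,y$, with distinct starts and distinct ends. Here $c_2>0$ is a constant. Call a pair \emph{bad} if it has no such paths.

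The experiments for the $m_0$ pairs are independent. The number of choices of $S$, $i$ and the pairs is at most $ke^hn^{2m_0}$. Thus whp, whenever $m_0\ge1$ disjoint pairs are bad and $G-D$ contains a system, we have $m_0\le3h/(c_2\varepsilon^2d)$.

\emph{Step 3.} Take a maximal collection of disjoint bad oriented edges, say $m$ of them, and let $U$ be its vertex set. If $1\le m<16$, let $D=U$. If $m\ge16$, form eight disjoint groups of $\lfloor m/8\rfloor$ edges. A path of $\mathcal P$ has at most four vertices, so some group meets at most half of the paths; let $D$ be its vertex set. In both cases $G-D$ contains a system, and Step 2 gives $m\le Lh/d$.
\end{proof}

\subsection{Estimates for all time}
We shall see that the error term in Theorem \ref{thm:dense} satisfies
\begin{equation}\label{eq:r}
r_e'=T_e(g\chi+r)-\theta g\chi_e-\ell r_e+O(\tau\delta).
\end{equation}
By Lemma \ref{lem:plans}, $T_e(g\chi)=\theta g\chi_e+O(\tau\delta)$. By monotonicity of $T_e$, it follows from \eqref{eq:r} that
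\begin{equation}\label{eq:max}
\text{$\max r$ increases, and $\min r$ decreases, at rate at most $C\tau\delta$.}
\end{equation}

\begin{lemma}\label{lem:contract}
There is a constant $J$ such that whp the following holds. If $r$ satisfies \eqref{eq:r} on $I=[t_0,t_0+J]$, where $t_0\ge1$, and $\Omega=\osc r(t_0)$ lies in $[\sqrt\tau\,\delta,\delta]$, then $\osc r(t_0+J)\le(1-1/L)\Omega$.
\end{lemma}

\begin{proof}
On $I$ we have $g\ge c\delta\ge c\Omega$. By \eqref{eq:max}, $r$ stays between the constants $r_-=\min r(t_0)-CJ\tau\delta$ and $r_+=\max r(t_0)+CJ\tau\delta$. Errors $O(\tau\delta)$ are negligible compared with $\Omega/L$. For either $u=r-r_-$ or $u=r_+-r$ we have $u\ge0$ and
\[
u_e'=-\ell u_e+\Phi_e+O(\tau\delta),\qquad\Phi_e\ge-C\tau\delta ,
\]
where $\Phi_e=T_e(g\chi+u)-\theta g\chi_e$ in the first case and $\Phi_e=\theta g\chi_e-T_e(g\chi-u)$ in the second. Let $\lambda\ge\Omega/L$. If $u_e\ge\lambda$ at some time, or if $\Phi_e\ge\lambda$ during a unit of time, then $u_e\ge c\lambda$ for the rest of $I$. It suffices to show, for one of the two choices of $u$, that $u_e(t_0+J)\ge\Omega/L$ for all $e$.

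Let $S_0$ be the set of oriented internal edges with $r_e(t_0)\le\min r(t_0)+\Omega/2$.

\emph{Case 1: $\Psi(S_0)\le nq/\log n$.} Take $u=r-r_-$ and $S_{j+1}=S_j^+$. By Lemma \ref{lem:shrink}, $S_J=\emptyset$ if $J$ is a large constant. Internal edges outside $S_0$ have $u_e\ge c\Omega$ on $I$. Suppose that internal edges outside $S_j$ have $u_e\ge c_j\Omega$ from time $t_0+j$ on. Let $e\notin S_{j+1}$ be any oriented edge, and consider any plan for $e$.

If $\nu\ge\theta+\eta$, then $\E(g\chi+u)(P)-\theta g\chi_e\ge\eta g\ge c\Omega$. Otherwise the first edge is internal and outside $S_j$ with probability at least $1-\theta-2\eta=2\eta$. By Lemma \ref{lem:plans}(i) the same quantity is then at least $2\eta c_j\Omega-C\tau\delta$. Hence $\Phi_e\ge c\Omega$, and $u_e\ge c_{j+1}\Omega$ from time $t_0+j+1$ on. Since $S_J=\emptyset$, this case is finished.

\emph{Case 2: $\Psi(S_0)>nq/\log n$.} Take $u=r_+-r$. For some $i$, the set $S_0$ contains a thin set $S$ of oriented edges of $G[V_i]$ with $nq/(k\log n)\le|S|\le nq$. On $S$ we have $u\ge c\Omega$ throughout $I$. Apply Lemma \ref{lem:spread} to the family of all sets of at most $nq$ pairs. We obtain a set $U_1$ of size at most $n_1=Lnq/d\le n^{1-c}$. By Lemma \ref{lem:plans}(ii), every edge $e$ disjoint from $U_1$ has a plan with $\nu\le\theta\chi_e+C\tau$ whose first edge is in $S$ with probability at least $1/L$. Thus $\Phi_e\ge\Omega/L$, and $u_e\ge\Omega/L$ from time $t_0+1$ on.

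Suppose now that all edges disjoint from $U_j$ have $u_e\ge\Omega/L$ from time $t_0+j$ on, where $|U_j|\le n_j$ and $1\le n_j\le n^{1-c}$. The graph $G[V_i\setminus U_j]$ has at least $cnd$ oriented edges. A maximal thin subset $\tilde S$ of them satisfies $cnd\le|\tilde S|(1+4d/q)$, so $|\tilde S|\ge cnq$. Apply Lemma \ref{lem:spread} to the family of sets $(V\setminus U)^2$ with $|U|\le n_j$, for which $h=2n_j\log n$. The argument above gives the same statement for $j+1$, with $n_{j+1}=Ln_j/d$. The numbers $n_j$ are deterministic and drop below $1$ after a bounded number of steps. Then $U_j=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Write $w=1+v$; the mean of $v$ is zero. Let $C_0=2+k\theta^{\ell+1}/(\ell-\theta)$, and consider the maximal time interval on which $\max|v|<C_0\delta$. There $\bar F=\ell-1+O(\delta)$ by Lemma \ref{lem:reduce}. By that lemma and Lemma \ref{lem:basic}(ii),
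\[
v_e'=T_e(v)-\ell v_e+k\theta^{\ell+1}\delta\chi_e+w_*'(t)+O(\tau\delta)
\]
for a function $w_*$ independent of $e$, which we normalize by $w_*(0)=1$. Since $g'=k\theta^{\ell+1}\delta-(\ell-\theta)g$, the function $r=w-w_*-g\chi$ satisfies \eqref{eq:r}, and $r(0)=0$.

By \eqref{eq:max}, $\osc r(t)\le C\tau\delta t$ for $t\le1$. Divide the later times into intervals of length $J$. During one interval $\osc r$ grows by at most $C\tau\delta$. If it starts in $[\sqrt\tau\,\delta,\delta]$, it ends lower than it started, by Lemma \ref{lem:contract}. Hence $\osc r\le2\sqrt\tau\,\delta$ at all times considered. It follows that $\max|v|\le\osc v\le(C_0-1)\delta$, so the maximal interval is $[0,\infty)$. Adding $\min r$ to $w_*$ gives the theorem.
\end{proof}

\section{Solutions to the Ricci flow on sparse block models}\label{sec:sparse}

In this section $0<\beta<1/4$. Put
\[
\rho=\frac{d^4}n\le n^{-c},\qquad \zeta=d^{-3/2}+\frac{\rho^2}d,\qquad\xi_x=\frac{d_x-d}{\sqrt d},\qquad c_\theta=3k\theta^5\big(1+\theta^3+(k-2)\theta^4\big).
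\]
For $u:E\to\mathbb R$, let $\|u\|$ be the mean of $|u|$ over $E$, and let $\|u\|_*=\min_{\lambda\in\mathbb R}\|u-\lambda\|$.

\begin{theorem}\label{thm:sparse}
Whp the flow exists for all time and converges exponentially fast to a metric of constant curvature. There is a function $w_*(t)$ such that for all $t\ge0$ and $e=xy$
\begin{equation}\label{eq:expansion}
w_e(t)=w_*(t)+\phi_1(t)\frac{\xi_x+\xi_y}{d^{3/2}}-\phi_2(t)\frac{N_4(e)}d+\phi_3(t)\frac{\rho^2}d\chi_e+r_e(t),
\end{equation}
where $\|r(t)\|\le n^{-c}\zeta\min(1,t)$ and
\[
\phi_1=2(1-e^{-t}),\qquad\phi_2=\tfrac12(1-e^{-2t}),\qquad\phi_3=\tfrac{c_\theta}4\big(1-(1+2t)e^{-2t}\big).
\]
\end{theorem}

We need four lemmas. Let $\bar u(x)$ be the mean of $u$ over the edges at $x$, and put
\[
(\cL u)_{xy}=\bar u(x)+\bar u(y)-2u_{xy}.
\]

\begin{lemma}\label{lem:mix}
We have $\osc(e^{t\cL}u)\le Ce^{-ct}\osc u$ and $\|e^{t\cL}u\|_*\le Ce^{-ct}\|u\|_*$.
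\end{lemma}

\begin{proof}
The matrix $\cL+2I$ has entries $\sum_{x\in e\cap f}1/d_x$. It is symmetric with row sums $2$, so $e^{t\cL}$ is doubly stochastic. Fix $j$ with $j\beta>1$. Given edges $e,f$, choose distinct vertices $x\in e$ and $x'\in f$. By Lemma \ref{lem:basic},
\[
(\cL+2I)^{j+1}(e,f)\ge N_j(x,x')(2d)^{-j-1}\ge c/|E| .
\]
So $e^{\cL}$ is $c$ times the averaging matrix plus $1-c$ times a doubly stochastic matrix. Both claims follow.
\end{proof}

Let $w=1+v$ and $\omega=\max|v|$. If a cycle $Z$ of length $5$ or $6$ contains the path $a,x,y,b$, let $s(Z)$ be the length of this path minus the length of the rest of $Z$. Then $s(a,b)\ge s(Z)$. Moreover $s(Z)=1+O(\omega)$ for a $5$-cycle and $s(Z)=O(\omega)$ for a $6$-cycle. If $a$ and $b$ are not $3$-special, Lemma \ref{lem:special} gives
\begin{equation}\label{eq:s}
s(a,y)=s(x,b)=0,\qquad s(a,b)=\max\Big(0,\max_Zs(Z)\Big).
\end{equation}
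Recall that $N_2,N_3,N_4\le L$ and $N_5\le L(1+d\rho)\le n^{-c}d$.

\begin{lemma}\label{lem:apriori}
The flow exists for all time, satisfies $\omega\le L/d$, and converges exponentially fast to a metric of constant curvature. Up to a term independent of $e=xy$,
\begin{equation}\label{eq:v}
v_e'=(\cL v)_e+2d^{-3/2}(\xi_x+\xi_y)-\Gamma_e+O(L/d^2).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\omega\le d^{-1/2}$. By \eqref{eq:s},
\[
\Gamma_e\le\frac Cd(N_2+N_3+N_4)(e)+\frac{C\omega}dN_5(e)\le\frac Ld+n^{-c}\omega .
\]
By Lemma \ref{lem:save}, $\bar F=2+O(\omega+L/d)$ and $v'=\cL v+R(v)+2-\bar F$, where
\begin{align*}
R_e={}&\sum_{a\in N(x)}\Big(\mu_x(a)-\frac1{d_x}\Big)v_{xa}+\sum_{b\in N(y)}\Big(\mu_y(b)-\frac1{d_y}\Big)v_{yb}\\
&-2\big(\mu_x(y)+\mu_y(x)\big)w_e-\Gamma_e-(\bar F-2)v_e .
\end{align*}
Since $\mu_x(a)=(1+O(\omega))/d_x$, we get
\[
R_e=-\frac2{d_x}-\frac2{d_y}-\Gamma_e+O\big(\omega^2+L\omega/d\big),\qquad |R_e|\le\frac Ld+n^{-c}\omega .
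\]
As $\omega\le\osc v$, Duhamel's formula and Lemma \ref{lem:mix} give $\sup\omega\le L/d+Cn^{-c}\sup\omega$ on any interval $[0,t]$ on which $\omega\le d^{-1/2}$. Hence $\omega\le L/d$ for all time. Expanding $1/d_x$ and $1/d_y$ gives \eqref{eq:v}.

For convergence, note that by \eqref{eq:s} the saving vanishes outside a set of pairs that depends only on $G$ and $e$, and on which any feasible $\pi$ has mass at most $C(N_2+\dots+N_5)(e)/d=o(1)$. The argument after Lemma \ref{lem:save} then shows that $\Gamma_e$ has Lipschitz constant $o(1)$ in the maximum norm on $\{\omega\le L/d\}$. By inspection, so do the other terms of $R$. For $0\le h\le1$, the function $z(t)=v(t+h)-v(t)$ has mean zero, so
\[
\osc z(t)\le Ce^{-ct}\osc z(0)+o(1)\int_0^te^{-c(t-t')}\osc z(t')\,dt' .
\]
By Gronwall's inequality $z$ decays exponentially, uniformly in $h$, and $v$ converges. The limit is stationary, so $F=\bar Fw$ there, and its curvature is constant.
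\end{proof}

Let $\Lambda_e$ be the number of pairs consisting of a $6$-cycle through $e$ and a $5$-cycle, such that the two cycles meet exactly in one edge and its ends, and this edge is disjoint from $e$. By Markov's inequality, whp $\|N_4\|\le L\rho$ and $\|\Lambda\|\le Ld\rho^2$.

\begin{lemma}\label{lem:gamma}
Whp, for all $\phi\in[0,1]$ and all metrics with $\omega\le L/d$,
\[
\Big\|\Gamma-\frac{N_4}d-\phi\frac\Lambda{d^2}\Big\|\le n^{-c}\big(\zeta+\|u\|_*\big),\qquad\text{where }u=v+\phi\frac{N_4}d .
\]
\end{lemma}

\begin{proof}
Call a $5$-cycle \emph{irregular} if it shares two edges with another $5$-cycle. Call a $6$-cycle \emph{marked} if it shares an edge with a $5$-cycle. A marked $6$-cycle is \emph{irregular} unless that $5$-cycle is unique, the two meet only in one edge and its ends, and the $6$-cycle shares no two consecutive edges with another $6$-cycle.

We count by ears. An ear with four edges contributes $\rho$, and a shorter one at most $\rho/d$. The expected numbers of $5$-cycles and $6$-cycles are $O(nd\cdot\rho)$ and $O(nd\cdot d\rho)$. An irregular $5$-cycle carries an ear with at most three edges. An irregular $6$-cycle carries either such an ear, or an ear with four edges and a further ear with at most four edges. (The union of a $6$-cycle and a $5$-cycle meeting in one edge contains no other cycle of length $5$ or $6$.) By Markov's inequality, whp there are at most
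\begin{itemize}
\item $L|E|\rho/d$ edges on cycles of length $3$ or $4$,
\item $L|E|\rho^2/d$ irregular $5$-cycles,
\item $L|E|(\rho^2+d\rho^3)$ irregular $6$-cycles.
\end{itemize}
On an edge of the first kind, each of $\Gamma$, $N_4/d$ and $\Lambda/d^2$ is at most $L/d$. These edges contribute $L\rho/d^2$ to the norm.

Let $e$ be any other edge. It has no $3$-special vertices, so \eqref{eq:s} gives
\begin{equation}\label{eq:up}
\Gamma_e\le\frac{1+Ld^{-1/2}}d\sum_Z\max(0,s(Z)),
\end{equation}
where $Z$ runs over the $5$-cycles and $6$-cycles through $e$. Call a marked, not irregular $6$-cycle \emph{useful} for $e$ if it passes through $e$ and its edge on a $5$-cycle is disjoint from $e$. The useful $6$-cycles and the $5$-cycles through $e$ that are not irregular have pairwise distinct vertices $a$ and pairwise distinct vertices $b$. Therefore
\begin{equation}\label{eq:low}
\Gamma_e\ge\frac{1-Ld^{-1/2}}d{\sum_Z}'s(Z),
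\end{equation}
where the sum is over these cycles only.

For a $5$-cycle $s(Z)=1+O(L/d)$. Let $\lambda$ be a constant with $\|u-\lambda\|=\|u\|_*$. For a $6$-cycle that is not irregular, up to an error of at most $\sum_{f\in Z}|u_f-\lambda|$, the number $s(Z)$ equals $\phi/d$ if $Z$ is useful, and $0$ or $-\phi/d$ otherwise. Such a cycle contributes $1$ to $\Lambda_e$ if it is useful and $0$ otherwise. An irregular $6$-cycle has $|s(Z)|\le L/d$ and contributes at most $L$ to $\Lambda_e$.

Thus the right sides of \eqref{eq:up} and \eqref{eq:low} both differ from $N_4/d+\phi\Lambda/d^2$, in mean over these edges, by at most
\[
Ld^{-1/2}\Big(\frac\rho d+\frac{\rho^2}d\Big)+L\frac{\rho^2}{d^2}+L\frac{\rho^2+d\rho^3}{d^2}+\frac Cd\big(\max N_5\big)\|u\|_* .
\]
This is at most $n^{-c}(\zeta+\|u\|_*)$.
\end{proof}

\begin{lemma}\label{lem:conc}
There are numbers $b_0,b_1,b_2$ such that whp, for all edges $e$ and vertices $x$,
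\begin{gather*}
\Lambda_e=b_0-c_\theta d\rho^2\chi_e+O\big(L(1+\rho\sqrt d)\big),\qquad
\bar N_4(x)=b_1+O\big(L(\sqrt{\rho/d}+1/d)\big),\\
\bar\chi(x)=b_2+O(Ld^{-1/2}),\qquad\frac1{d_x}\sum_{z\in N(x)}\xi_z=O(Ld^{-1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
The number $\Lambda_{xy}$ counts three rooted graphs. Each is a path with five edges from $x$ to $y$, with an ear of four edges attached at the ends of one of the three middle edges. Here $M(W_0)=d\rho^2$. If $W$ contains an inner vertex of the path, all ears have at most four edges, and $M(W)\le1$. If it does not, but spans an edge, then $M(W)\le d\rho\cdot\rho/d\le1$. So $M'\le1$, and Lemma \ref{lem:count} gives the error term.

To compute the mean, sum first over the ear. The edge $zz'$ carrying it then has weight $p\rho K_\theta(z,z')K_{\theta^4}(z,z')$, and
\[
K_\theta K_{\theta^4}=\text{const}+k\big(\theta+\theta^4+(k-2)\theta^5\big)\one_{\sigma(z)=\sigma(z')} .
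\]
Each of the other four edges of the path multiplies the coefficient of the indicator by $\theta$. This gives the constant $c_\theta$, up to a relative error $O(1/n)$.

Next, $d_x\bar N_4(x)$ is twice the number of $5$-cycles through $x$. Its mean does not depend on $x$, and $M(W_0)=d\rho$, $M'\le1$. Lemma \ref{lem:count} and Lemma \ref{lem:basic}(i) give the second estimate. The third follows from Lemma \ref{lem:basic}(i). Finally, given $N(x)$, the sum $\sum_{z\in N(x)}d_z$ is a sum of independent bounded variables with mean $d_xd+O(d_x)$. So wop it equals $d_xd+O(Ld)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
In view of Lemma \ref{lem:apriori}, only \eqref{eq:expansion} remains. We compute modulo functions that are constant on $E$. Write $\Xi_{xy}=\xi_x+\xi_y$, so that $|\Xi|\le L$. By Lemma \ref{lem:conc}, up to errors of at most $n^{-c}\zeta$,
\[
\cL\frac\Xi{d^{3/2}}=-\frac\Xi{d^{3/2}},\qquad\cL\frac{N_4}d=-2\frac{N_4}d,\qquad\cL\frac{\rho^2\chi}d=-2\frac{\rho^2\chi}d,\qquad\frac\Lambda{d^2}=-c_\theta\frac{\rho^2\chi}d .
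\]
Define $r$ by \eqref{eq:expansion}. Insert these formulas and Lemma \ref{lem:gamma}, with $\phi=\phi_2(t)$, into \eqref{eq:v}; note that $\|u\|_*\le L\zeta+\|r\|_*$. The functions $\phi_i$ vanish at $0$ and solve
\[
\phi_1'=2-\phi_1,\qquad\phi_2'=1-2\phi_2,\qquad\phi_3'=c_\theta\phi_2-2\phi_3 .
\]
So the main terms cancel, and $\|r'-\cL r\|_*\le n^{-c}(\zeta+\|r\|_*)$, with $r(0)=0$. By Lemma \ref{lem:mix},
\[
\|r(t)\|_*\le Cn^{-c}\min(1,t)\Big(\zeta+\sup_{t'\le t}\|r(t')\|_*\Big).
\]
Absorb the supremum, and choose $w_*(t)$ so that $\|r(t)\|=\|r(t)\|_*$.
\end{proof}

\section{Thresholds for Ricci flow}\label{sec:thr}

The last ingredient says that the degrees do not distinguish the two kinds of edges.

\begin{lemma}\label{lem:clt}
The empirical distribution functions of $\xi_x+\xi_y$ over the crossing edges $xy$, and over the internal edges, both converge uniformly, in probability, to that of the normal law with mean $0$ and variance $2$.
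\end{lemma}

\begin{proof}
Condition on one pair, or on two disjoint pairs, being edges. The degrees of the vertices involved differ by at most $3$ from independent Bernoulli sums with mean $d+O(1)$ and variance $(1+o(1))d$. So their $\xi$'s are asymptotically independent standard normal variables. The expected number of pairs of intersecting edges is $O(nd^2)=o((nd)^2)$. Chebyshev's inequality gives convergence at each point, and it is uniform because the limit is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is part of Theorems \ref{thm:dense} and \ref{thm:sparse}. Part (a) follows from Theorem \ref{thm:dense}, since $g(t)\ge c\delta\min(1,t)$.

Let $\beta<1/4$. Each kind of edge makes up a proportion at least $c$ of $E$, and all but $o(|E|)$ edges lie on no cycle of length at most $5$. The functions $\phi_1$ and $\phi_2$ have order $\min(1,t)$, and $\phi_3\le C\min(1,t)$. The ratio of $\rho^2/d$ to $d^{-3/2}$ is
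\[
d^{17/2}/n^2=n^{17\beta/2-2+o(1)} .
\]

(b) Here $\rho^2/d\ge n^cd^{-3/2}$. By \eqref{eq:expansion} and Markov's inequality, at each time all but $o(|E|)$ edges satisfy
\[
w_e(t)=w_*(t)+\frac{\rho^2}d\big(\phi_3(t)\chi_e+o(1)\big).
\]
For $t\ge t_0$ we have $\phi_3(t)\ge\phi_3(t_0)>0$. So the cut at $w_*+\phi_3\rho^2/(2d)$ has the stated property.

To rule out separation, note that $d\rho\ge n^c$. By Lemma \ref{lem:count}, whp each vertex lies on at least $cd\rho$ cycles of length $5$ containing a crossing edge. Since $N_4\le L$, at least $\rho|E|/L$ crossing edges have $N_4\ge1$. Let $t>0$. As $\zeta\le n^{-c}\rho/d$, at most $n^{-c}\rho|E|$ edges have $|r_e|>\phi_2/(4d)$. The terms with $\phi_1$ and $\phi_3$ in \eqref{eq:expansion} are $o(\phi_2/d)$. Hence some crossing edge with $N_4\ge1$ is shorter than $w_*-\phi_2/(2d)$, and some internal edge with $N_4=0$ is longer. At $t=0$ all lengths are equal.

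(c) Now $\rho^2/d\le n^{-c}d^{-3/2}$. For each $t>0$, all but $o(|E|)$ edges satisfy
\[
\frac{d^{3/2}}{\phi_1(t)}\big(w_{xy}(t)-w_*(t)\big)=\xi_x+\xi_y+o(1),
\]
with both error terms independent of $t$. Lemma \ref{lem:clt} gives $\sup_t\Adv(w(t))=o(1)$.

(d) For $w\equiv1$, every $6$-cycle has $s(Z)=0$. By \eqref{eq:s} and Lemma \ref{lem:save}, an edge on no cycle of length at most $5$ has
\[
\kappa_{xy}=-2+\frac2{d_x}+\frac2{d_y}=-2+\frac4d-2d^{-3/2}\big(\xi_x+\xi_y+o(1)\big).
\]
Apply Lemma \ref{lem:clt} once more.
\end{proof}

\section{Conclusions}

In the symmetric block model, the Ollivier Ricci flow separates the communities from degree $n^{1/4}$ on, and classifies almost all edges from degree $n^{4/17}$ on. Both exponents are sharp. Between them the flow succeeds where a cut by curvature fails. To leading order the solution does not depend on $\gamma$. For $\beta>1/4$, Theorem \ref{thm:dense} also shows that the right cut is at the largest gap between edge lengths, so the parameters of the model need not be known.

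Since the estimates are uniform in time, they pass to every limit point of the flow. For $\beta<1/4$ the flow converges to a metric of constant curvature; we have not proved convergence for $\beta>1/4$. We have not treated the exponents $1/4$, $1/3$, $1/2$ and $1$, nor detection at $4/17$. The negative statements concern a single cut by length or by curvature, and say nothing about repeated surgery or other uses of the evolved metric.

\end{document}
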